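\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=1pt}
\newcommand{\W}{W_0^{1,p}(\Omega)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Failure of the Fredholm alternative for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
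\vspace*{-8ex}

\begin{abstract}
For every $p\neq2$ and $N\geqslant2$, we construct a smooth bounded domain in $\R^N$ and an eigenvalue $\lambda$ of the Dirichlet $p$-Laplacian such that the resonant equation $-\Delta_pu=\lambda|u|^{p-2}u+f$ is solvable for \emph{every} bounded $f$. If $p>2$, it is solvable for every $f\in W^{-1,p'}$. Moreover, a solution can be chosen to obey the estimate of the nonresonant case. Consequently, for bounded data, the Fredholm alternative holds in all bounded domains if and only if $p=2$ or $N=1$.

\smallskip
\noindent\textbf{Keywords}: $p$-Laplacian; Fredholm alternative; resonance; higher eigenvalues; Morse index.

\noindent\textbf{MSC2020}: 35J92, 35P30, 47J10, 58E05.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p>1$, $p'=p/(p-1)$, and let $\Omega\subset\R^N$ be a bounded domain. We study weak solutions $u\in\W$ of the problem
\begin{equation}\label{eq:P}
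-\Delta_pu=\lambda|u|^{p-2}u+f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
A number $\lambda$ is an \emph{eigenvalue} if \eqref{eq:P} with $f=0$ has a nonzero solution, that is, if $\lambda$ is a critical value of
$$
R(u)=\frac{\|\nabla u\|_p^p}{\|u\|_p^p},\qquad u\in\W\setminus\{0\}.
$$
The least eigenvalue $\lambda_1$ is simple, and it is the best constant in the Friedrichs inequality. For $p=2$, the Fredholm alternative says that exactly one of the following assertions is true:
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} $\lambda$ is an eigenvalue;
\item\label{F2} the problem \eqref{eq:P} has a solution for every $f$.
\end{enumerate}
For arbitrary $p$, \emph{at least} one of them is true, with $f\in W^{-1,p'}(\Omega)$. This classical result is known as the nonlinear Fredholm alternative, see \textsc{Fu\v{c}\'ik, Ne\v{c}as, Sou\v{c}ek \& Sou\v{c}ek} \cite{FNSS}. It says nothing about what happens at an eigenvalue.

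The case $\lambda=\lambda_1$ has been studied in depth. When $p\neq2$, the orthogonality of $f$ to the first eigenfunction is not necessary for solvability, see \cite{BDH,DGTU,DT}, while it remains sufficient under suitable assumptions on $\Omega$ and $f$, see \cite{dPDM,DH,Takac}. The improved Poincar\'e inequality of \textsc{Fleckinger-Pell\'e \& Tak\'a\v{c}} \cite{FT} and its subhomogeneous version by \textsc{Bobkov \& Kolonitskii} \cite{BK} serve this purpose, and \cite{B2} contains recent developments. In spite of these nonlinear effects, \ref{F2} is false at $\lambda_1$, since there is no solution if $f\geqslant0$ and $f\not\equiv0$, see \cite{AH}.

Much less is known at higher eigenvalues, cf.\ the survey \cite{Drabek}. \textsc{Man\'asevich \& Tak\'a\v{c}} \cite{MT} treated the case $N=1$. In higher dimensions, \textsc{Dr\'abek \& Robinson} \cite{DR} proved solvability at an arbitrary eigenvalue under Landesman--Lazer conditions, but such conditions never hold for a term $f$ independent of $u$. To our knowledge, it has not been known whether \ref{F1} and \ref{F2} exclude each other.

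We prove that they do not. As the space of data, we take
$$
\F=W^{-1,p'}(\Omega)\quad\text{if }p>2,\qquad \F=L^\infty(\Omega)\quad\text{if }1<p<2.
$$

\begin{theorem}\label{thm:main}
Let $N\geqslant2$ and $p\in(1,\infty)\setminus\{2\}$. Then there exist a bounded domain $\Omega\subset\R^N$ of class $C^\infty$, a compact interval $J$ containing an eigenvalue, and $C>0$ with the following property. For every $\lambda\in J$ and every $f\in\F$, the problem \eqref{eq:P} has a solution such that
\begin{equation}\label{eq:est}
\|\nabla u\|_p^{p-1}\leqslant C\|f\|_{\F}.
\end{equation}
\end{theorem}

Thus, for $p>2$, the operator $u\mapsto-\Delta_pu-\lambda|u|^{p-2}u$ can vanish on a line and still map $\W$ onto its dual. The earlier counterexamples cited above concern particular data $f$. Here there is no solvability condition at all, and the bound \eqref{eq:est} does not deteriorate as $\lambda$ crosses the eigenvalue.

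\begin{corollary}\label{cor}
The assertions \ref{F1} and \ref{F2}, with $f\in L^\infty(\Omega)$, exclude each other in all bounded domains of $\R^N$ if and only if $p=2$ or $N=1$.
\end{corollary}
\begin{proof}
Only the case $N=1$ needs a comment. Let $\lambda$ be the $m$-th eigenvalue in $(0,1)$, and let $f$ be the characteristic function of $(0,1/m)$. On $(1/m,1)$, a solution $u$ is a multiple of the eigenfunction, by uniqueness for the initial value problem at the point $1$. Hence $u(1/m)=0$, and $u$ solves \eqref{eq:P} in $(0,1/m)$ at the first eigenvalue with $f=1$. This is impossible.
\end{proof}

\subsection{Solvability criterion}

Theorem~\ref{thm:main} rests on a criterion which is valid in any bounded domain. It involves a Morse index $\ind(u)$ of an eigenfunction, defined in Section~\ref{sec:form}.

\begin{theorem}\label{thm:crit}
Let $p\neq2$, $k\geqslant1$, and $J=[\lambda_-,\lambda_+]$. Assume that
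\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} there is an odd continuous map $\gamma:S^{k-1}\to\W\setminus\{0\}$ with $R\circ\gamma<\lambda_-$;
\item\label{H2} there is a bounded linear map $\ell:\W\to\R^k$ with $\inf_{\ker\ell\setminus\{0\}}R>\lambda_+$;
\item\label{H3} every eigenfunction $u$ with eigenvalue in $J$ satisfies $\ind(u)>k$.
\end{enumerate}
Then there is $C>0$ such that \eqref{eq:P} has a solution obeying \eqref{eq:est} for all $\lambda\in J$ and $f\in\F$.
\end{theorem}

The assumptions \ref{H1} and \ref{H2} give a saddle point geometry, and hence approximate solutions of Morse index at most $k$, as in \textsc{Lazer \& Solimini} \cite{LS}. If these blow up, their profile is an eigenfunction of index at most $k$, which \ref{H3} forbids. The use of index bounds as a source of compactness goes back to \textsc{Bahri \& Lions} \cite{BL}. While the inequalities of \cite{BK,FT} exploit the positivity of the second variation, we exploit its negative directions.

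By \ref{H1} and \ref{H2}, the interval $J$ lies strictly between the $k$-th and $(k+1)$-th Ljusternik--Schnirelmann eigenvalues. Eigenvalues outside this sequence were found by \textsc{Binding \& Rynne} \cite{BR} for weighted problems and by \textsc{Bobkov} \cite{B1} in rectangles for $p>2$ close to $2$. For our purpose, finding such an eigenvalue is not enough, since \ref{H3} concerns \emph{all} eigenfunctions at that level.

\subsection{The domain}

We verify the criterion with $k=2$ in a smooth approximation of six nearly equal rooms which communicate through finely perforated walls. Two rooms carry the positive and negative parts of an eigenfunction, and they drive two other pairs of rooms. For $p\neq2$, each driven pair has two stable states and an unstable one, which is a discrete form of the nonuniqueness found in \cite{dPEM,FHTT}. If both pairs are in the unstable state, the index is at least three.

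Imitating a graph by weakly coupled pieces is an idea from linear spectral geometry \cite{CdV}, and the cell problem below is in the spirit of the homogenization of perforated walls \cite{MK}. For the critical points of $p$-Rayleigh quotients on graphs, see \cite{Colbrook}. The main analytic point is to control, in the limit, the eigenvalue equation and the second variation in addition to the energy. This is done in Section~\ref{sec:rooms}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\begin{remark}
For $p<2$, the boundedness of $f$ is used to get the $C^1_{\rm loc}$-convergence of blow-up sequences. We do not know whether the operator is onto $W^{-1,p'}(\Omega)$ in that case.
\end{remark}

\section{Preliminaries}

From now on, $p\neq2$. For scalars and vectors, we write $\Phi(\xi)=|\xi|^{p-2}\xi$. We also set $\mathbf A=\Phi'$ and
$$
D(\xi;\eta)=|\xi+\eta|^p-|\xi|^p-p\langle\Phi(\xi),\eta\rangle\asymp(|\xi|+|\eta|)^{p-2}|\eta|^2.
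$$
We freely use the standard $L^\infty$-bounds, the interior $C^{1,\alpha}$-estimates for equations with a bounded right-hand side \cite{Tolksdorf}, and their versions up to a smooth boundary \cite{Lieberman}. They are uniform for the regularized operators introduced next.

\subsection{Quadratic form}\label{sec:form}

For $\eps\in[0,1]$, let $F_\eps(\xi)=\frac1p(\eps^2+|\xi|^2)^{p/2}$ if $p<2$, and $F_\eps(\xi)=\frac1p|\xi|^p$ if $p>2$. Define
$$
Q_{v,\mu,\eps}(z)=\int_\Omega\langle F_\eps''(\nabla v)\nabla z,\nabla z\rangle\,dx-\mu\int_\Omega F_\eps''(v)z^2\,dx,
$$
with the convention $F_0''(0)=0$. Since the weights are singular for $p<2$, we let the test functions depend on $v$. Call $Z\in C^1(\Omega\times\R)$ \emph{admissible} for $v\in C^1(\Omega)$ if $Z$ vanishes for $x$ outside a compact subset of $\Omega$, and $\nabla_xZ=0$ in a neighborhood of $\{(x,v(x)):\nabla v(x)=0\}$. Then $z=Z(\cdot,v)$ satisfies $|\nabla z|\leqslant C|\nabla v|$, so that $Q_{v,\mu,\eps}(z)\in[-\infty,\infty)$ for $\mu>0$.

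For an eigenfunction $u$ with eigenvalue $\lambda$, we define $\ind(u)$ as the supremum of those $m$ for which there exist admissible $Z_1,\dots,Z_m$ with
\begin{equation}\label{eq:ind}
Q_{u,\lambda,0}\Big(\sum t_jZ_j(\cdot,u)\Big)<0\quad\text{for all }t\in\R^m\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:lsc}
Let \eqref{eq:ind} hold. Let $v_n\to u$ in $C^1_{\rm loc}(\Omega)$, $\mu_n\to\lambda$, and $\eps_n\to0$. Then there is $\nu>0$ such that, for large $n$, the functions $Z_j$ are admissible for $v_n$ and
$$
Q_{v_n,\mu_n,\eps_n}\Big(\sum t_jZ_j(\cdot,v_n)\Big)\leqslant-\nu|t|^2\quad\text{for all }t\in\R^m.
$$
\end{lemma}
\begin{proof}
On a compact set, the critical points of $v_n$ are close to those of $u$, which gives the admissibility. Let $t^n\to t$ be unit vectors and $z_n=\sum t_j^nZ_j(\cdot,v_n)$. Then $|\nabla z_n|\leqslant C|\nabla v_n|$ uniformly in $n$. The first integrand is therefore bounded by $C|\nabla v_n|^p$, and it converges pointwise. By Fatou's lemma for the second integral, the upper limit of $Q_{v_n,\mu_n,\eps_n}(z_n)$ does not exceed the negative quantity in \eqref{eq:ind}. The claim follows by compactness of the unit sphere.
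\end{proof}

\subsection{Cell problem}

Let $N\geqslant2$, $Y=(-\frac12,\frac12)^{N-1}$, $B=\{y'\in Y:|y'|<\frac14\}$, and $Y_L=Y\times(-L,L)$ for $0<L\leqslant\infty$. For $s=(a,b)\in\R^2$, put $U_s(y)=a\max(y_N,0)+b\max(-y_N,0)$ and
$$
\C_L(s;v)=\int_{Y_L}D(\nabla U_s;\nabla v)\,dy-p(\Phi(a)+\Phi(b))\int_Bv(y',0)\,dy'.
$$
Here $v$ is of class $W^{1,p}$ on bounded parts of $Y_L$ and has zero trace on $(Y\setminus B)\times\{0\}$. No other boundary condition is imposed. When needed, we extend $v$ to all $y'\in\R^{N-1}$ by even reflections. Let $g_L(s)=\inf\C_L(s;\cdot)$ and $g=g_\infty$. The function $g$ is even, $p$-homogeneous, and symmetric in $a,b$.

\begin{lemma}\label{lem:cell}
The following assertions hold:
\begin{enumerate}
\item\label{cell1} $\C_\infty(s;\cdot)$ has a unique minimizer $V_s$, and $g(s)$ is also the infimum over functions with bounded support.
\item\label{cell2} Let $s_n\to s$ and $L_n\to\infty$. Then $g_{L_n}(s_n)\to g(s)$. If $\limsup\C_{L_n}(s_n;v_n)\leqslant g(s)$, then $v_n\to V_s$ weakly in $W^{1,p}(Y_M)$ for each finite $M$.
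\item\label{cell3} There is a continuous, odd, $1$-homogeneous function $c$ such that $V_s(y)\to c(a,b)$ as $s\to(a,b)$ and $y_N\to+\infty$, uniformly in $y'$. Moreover, $c_0:=c(0,1)>0$.
\item\label{cell4} $g$ is a $C^1$-function of $(\Phi(a),\Phi(b))$, with partial derivatives $-pc(a,b)$ and $-pc(b,a)$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{sec:app}. By \ref{cell4} and Euler's identity,
$$
g(a,b)=-(p-1)\big(\Phi(a)c(a,b)+\Phi(b)c(b,a)\big).
$$
Hence, as $b\to0$,
\begin{equation}\label{eq:exp}
\begin{aligned}
g(1,b)&=g(1,0)-pc_0\Phi(b)+o(|b|^{p-1}),\\
(p-1)c(1,b)&=-g(1,0)+c_0\Phi(b)+o(|b|^{p-1}).
\end{aligned}
\end{equation}

\section{Solvability criterion. Proof of Theorem \ref{thm:crit}}

By homogeneity, we may assume that $\|f\|_\F\leqslant1$. All constants below are independent of $f$ and $\lambda\in J$. For $\eps\in(0,1]$, define
$$
\mathcal A(u)=\int_\Omega F_\eps(\nabla u)\,dx,\quad \mathcal B(u)=\int_\Omega F_\eps(u)\,dx,\quad
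E_\eps=\mathcal A-\lambda\mathcal B+\frac\eps2\mathcal B^2-f.
$$
The functional $E_\eps$ is coercive on $\W$.

\smallskip
\emph{Step 1. Critical points of low index.} Approximating $\gamma$ and taking the odd part, we may suppose that it takes values in a finite-dimensional subspace $X_1\subset C_0^\infty(\Omega)$. Choose finite-dimensional spaces $X_1\subset X_2\subset\dots\subset C_0^\infty(\Omega)$ whose union is dense in $W_0^{1,\max(p,2)}(\Omega)$. By \ref{H1} and \ref{H2}, there are $C_1,C_2,T>0$ such that, for all small $\eps$,
$$
E_\eps\geqslant-C_1\ \text{on }\ker\ell,\qquad E_\eps(T\gamma)\leqslant-C_1-2,\qquad E_\eps(t\gamma)\leqslant C_2\ \text{for }0\leqslant t\leqslant T.
$$
We fix the constants so that this stays true if a linear form of norm at most $1$ is added to $E_\eps$.

The restriction of $E_\eps$ to $X_n$ is of class $C^2$. By Sard's theorem, it becomes a Morse function after the addition of a linear form of norm at most $1/n$. Take regular values $c_1\in(-C_1-2,-C_1)$ and $c_2\in(C_2,C_2+1)$ of this function. Its sublevel set at $c_1$ avoids $\ker\ell$, and $\ell\circ\gamma$ is an odd map into $\R^k\setminus\{0\}$. By Borsuk's theorem, the cycle $T\gamma$ is nontrivial in the reduced homology of this sublevel set. On the other hand, it bounds in the sublevel set at $c_2$. The Morse inequalities (see, e.g., \cite{Chang}) give a critical point $u^n$ of index $k$ at a level between $c_1$ and $c_2$.

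The sequence $\{u^n\}$ is bounded. By the usual monotonicity argument, a subsequence converges strongly in $\W$ to a critical point $u_\eps$ of $E_\eps$, and $|E_\eps(u_\eps)|\leqslant C$. Thus
\begin{equation}\label{eq:ueps}
\mathcal A'(u_\eps)=\mu\mathcal B'(u_\eps)+f,\qquad\mu=\lambda-\eps\mathcal B(u_\eps).
\end{equation}
The Hessians converge on each fixed $X_n$. For $p<2$, this follows from the boundedness and continuity of $F_\eps''$. By density, we conclude that
\begin{equation}\label{eq:hess}
Q_{u_\eps,\mu,\eps}(z)+\eps\big(\mathcal B'(u_\eps)[z]\big)^2
\end{equation}
is not negative definite on any $(k+1)$-dimensional subspace of $C_0^1(\Omega)$.

\smallskip
\emph{Step 2. The penalty is negligible.} We have $\mathcal A'(u)[u]=p\mathcal A(u)+O(1)$ and $\mathcal B'(u)[u]=p\mathcal B(u)+O(1)$. Write $\mathcal B=\mathcal B(u_\eps)$. Testing \eqref{eq:ueps} with $u_\eps$, we get
$$
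E_\eps(u_\eps)=-\frac\eps2\mathcal B^2-\frac1{p'}f[u_\eps]+O(1+\eps\mathcal B).
$$
The upper bound for $E_\eps(u_\eps)$ gives $\|\nabla u_\eps\|_p^p\leqslant C(1+\mathcal B)$. The lower bound then gives $\eps\mathcal B^2\leqslant C(1+\mathcal B^{1/p}+\eps\mathcal B)$. Consequently, $\eps\mathcal B\to0$ as $\eps\to0$, uniformly in $f$ and $\lambda$.

\smallskip
\emph{Step 3. No blow-up.} Suppose that $T_n=\|u_{\eps_n}\|_p\to\infty$ for some $\eps_n\to0$, with data $f_n$ and with parameters converging to $\lambda\in J$. The functions $v_n=u_{\eps_n}/T_n$ are bounded in $\W$ and satisfy
$$
-\operatorname{div}F'_{\eps_n/T_n}(\nabla v_n)=\mu_nF'_{\eps_n/T_n}(v_n)+T_n^{1-p}f_n,\qquad\mu_n\to\lambda.
$$
A subsequence converges to an eigenfunction $u$. The convergence is strong in $\W$ if $p>2$, and it takes place in $C^1_{\rm loc}(\Omega)$ if $p<2$. After division by $T_n^{p-2}$, the form \eqref{eq:hess} becomes
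\begin{equation}\label{eq:hess2}
Q_{v_n,\mu_n,\eps_n/T_n}(z)+\eps_nT_n^p\Big(\int_\Omega F'_{\eps_n/T_n}(v_n)z\,dx\Big)^2,
\end{equation}
where $\eps_nT_n^p\to0$ by Step 2. By \ref{H3}, there are $Z_1,\dots,Z_{k+1}$ satisfying \eqref{eq:ind}. If $p>2$, then \eqref{eq:hess2} converges to $Q_{u,\lambda,0}$ on the span of $Z_j(\cdot,u)$. If $p<2$, we apply Lemma~\ref{lem:lsc} to the span of $Z_j(\cdot,v_n)$. In both cases, \eqref{eq:hess2} is negative definite on a space of dimension $k+1$ for large $n$, contrary to Step 1.

Hence $\|\nabla u_\eps\|_p\leqslant C$ for small $\eps$. Letting $\eps\to0$ in \eqref{eq:ueps}, with the same compactness as above, we obtain a solution of \eqref{eq:P} which satisfies \eqref{eq:est}. \qed

\section{Rooms and windows}\label{sec:rooms}

Let $O\subset(-\frac12,\frac12)^N$ be a cube with smoothly rounded edges. We require that $O$ have all symmetries of the cube and coincide with it in the ball of radius $1/3$ about the center of each face. Let $\Lambda=\lambda_1(O)$, and let $\varphi>0$ be the first eigenfunction with $\|\varphi\|_p=1$. On the flat parts of $\partial O$, set $\rho=|\nabla\varphi|$. It is positive by Hopf's lemma.

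We place six translates $O_i$ of $O$, called \emph{rooms}, at the points of $\{-1,0,1\}\times\{0,1\}\times\{0\}^{N-2}$, and label them as follows:
$$
\begin{array}{|c|c|c|}\hline 1&0'&2\\\hline 1'&0&2'\\\hline\end{array}
$$
We write $i\sim j$ for neighbors. Each of the seven \emph{edges} $i\sim j$ joins an unprimed room to a primed one. The translates of $\varphi$ are denoted by $\varphi_i$.

Let numbers $\kappa_i\in\R$ and sufficiently small numbers $w_{ij}=w_{ji}>0$ be given. In the common face of $O_i$ and $O_j$, take a centered closed $(N-1)$-cube $\Gamma_{ij}$ of diameter less than $1/4$ such that
$$
\int_{\Gamma_{ij}}\rho^p\,dx'=w_{ij}.
$$
The first eigenvalue changes continuously and strictly monotonically when a rounded piece of $\partial O_i$ is pushed inwards or outwards. Thus, for small $h>0$, there are domains $O_i^h$ which converge smoothly to $O_i$, have the same flat parts, and satisfy
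$$
\lambda_i^h:=\lambda_1(O_i^h)=\Lambda+h\kappa_i.
$$
Let $\varphi_i^h$ be their normalized positive first eigenfunctions. Call the cubes $h(n+Y)\subset\Gamma_{ij}$, $n\in\mathbb Z^{N-1}$, \emph{cells}, and the balls $h(n+B)$ in these cells \emph{windows}. Let $\Omega_h$ be the union of all $O_i^h$ and all windows. It is a bounded domain. Near $\Gamma_{ij}$, we use coordinates in which $O_j$ lies in $\{x_N>0\}$.

\subsection{Boundary layer}

For bounded $f$, let $\E_h(f)$ and $\E_h^0(f)$ be the minima of $\|\nabla u\|_p^p-p\int fu\,dx$ over $W_0^{1,p}(\Omega_h)$ and $W_0^{1,p}(\bigcup O_i^h)$, respectively.

\begin{lemma}\label{lem:layer}
Let $h\to0$ along a sequence, and let $\{f_h\}$ be bounded in $L^\infty$. Let $u_h$ and $u_h^0$ be the minimizers for $\E_h(f_h)$ and $\E_h^0(f_h)$, and $v_h=u_h-u_h^0$. Then
\begin{enumerate}
\item\label{lay1} $u_h^0$ is bounded in $C^{1,\alpha}(\overline{O_i^h})$ for each $i$, and $|v_h|\leqslant Ch$.
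\end{enumerate}
If, in addition, $f_h\to\Lambda\Phi(a_i\varphi_i)$ a.e.\ in each $O_i$, then
\begin{enumerate}[resume]
\item\label{lay2} $\E_h(f_h)-\E_h^0(f_h)=h\sum_{\rm edges}w_{ij}g(a_i,a_j)+o(h)$;
\item\label{lay3} all but $o(h^{1-N})$ cells of $\Gamma_{ij}$ are \emph{good} in the following sense. If the centers $x_h$ of good cells converge to $x$, and $s=(a_j,a_i)$, then $h^{-1}u_h(x_h+h\,\cdot)\to\rho(x)(U_s+V_s)$ in $C^1(\overline Y\times[M_1,M_2])$ for any $0<M_1<M_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lay1} The bound for $u_h^0$ is given by \cite{Lieberman}. Let $m_h$ be the supremum of $|u_h|$ over the windows. The comparison principle in each room yields $|v_h|\leqslant m_h$. For a window with center $x$, put $m=h+\sup_{B_h(x)}|u_h|\leqslant m_h+Ch$. The function $u_h(x+hy)/m$ is bounded by $1$ in the unit ball $B_1$ and vanishes on $S=\{y_N=0,\ 1/3\leqslant|y'|\leqslant1/2\}$. In the rescaled domain, its $p$-Laplacian is bounded by $Ch$. Hence its modulus does not exceed the solution of
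$$
-\Delta_p\Theta_h=Ch\ \text{ in }B_1\setminus S,\qquad\Theta_h=0\ \text{ on }S,\qquad\Theta_h=1\ \text{ on }\partial B_1.
$$
As $h\to0$, $\Theta_h$ converges locally uniformly to a nonconstant $p$-harmonic function, which is less than $1$ in $B_1\setminus S$. Therefore $m_h\leqslant\nu(m_h+Ch)$ for some $\nu<1$, and $m_h\leqslant Ch$.

\ref{lay2}, \ref{lay3} Now $u_h^0\to a_i\varphi_i$ in $C^1$ up to the boundary of each room. By Green's formula, $\E_h(f_h)-\E_h^0(f_h)$ is the minimum over $v\in W_0^{1,p}(\Omega_h)$ of
\begin{equation}\label{eq:D}
\D_h(v)=\int_{\Omega_h}D(\nabla u_h^0;\nabla v)\,dx-p\int_{\rm windows}\big(\Phi(\partial_+u_h^0)+\Phi(\partial_-u_h^0)\big)v\,dx',
\end{equation}
where $\partial_\pm$ are the inner normal derivatives on the two sides. The minimum is attained at $v_h$.

Near each $\Gamma_{ij}$, take $v=h\psi(x')V(x/h)$. Here $\psi\in C_0^\infty(\operatorname{int}\Gamma_{ij})$, and $V$ is a competitor with bounded support for the cell problem, extended by reflections. By periodicity, the contribution of this function to $h^{-1}\D_h$ tends to $\int_{\Gamma_{ij}}\C_\infty(\rho(x')s;\psi(x')V)\,dx'$. Letting $\psi\to\rho$ boundedly a.e.\ and using Lemma~\ref{lem:cell}~\ref{cell1}, we obtain the upper bound in \ref{lay2}.

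For a cell with center $x$, set $v_x(y)=h^{-1}v_h(x+hy)$. By \ref{lay1} and the Caccioppoli inequality for $u_h$, these functions are uniformly bounded in $W^{1,p}(Y_L)$ for each finite $L$. Since $D\geqslant0$, we may discard everything outside the cylinders $x+hY_L$. This gives
$$
h^{-1}\D_h(v_h)\geqslant h^{N-1}\sum_{\rm cells}\C_L(\rho(x)s;v_x)+o(1),
$$
and the same holds for $L=L_h$ tending to infinity slowly enough. Each summand is at least $\rho(x)^pg_{L_h}(s)=\rho(x)^pg(s)+o(1)$, which proves \ref{lay2}. It also follows that $\C_{L_h}(\rho(x)s;v_x)\leqslant g(\rho(x)s)+o(1)$ for all but $o(h^{1-N})$ cells. For those cells, Lemma~\ref{lem:cell}~\ref{cell2} and the interior $C^{1,\alpha}$-estimate yield \ref{lay3}.
\end{proof}

We record a consequence of \ref{lay1} and of the simplicity of $\Lambda$. If $\Delta_pu_h$ is bounded in $L^\infty(\Omega_h)$, $\|u_h\|_p=1$, and $\limsup R(u_h)\leqslant\Lambda$, then, along a subsequence,
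\begin{equation}\label{eq:comp}
u_h\to\sum a_i\varphi_i\quad\text{uniformly, where }a\in\R^6,\ \|a\|_p=1.
\end{equation}

\subsection{Rayleigh quotient}

Define
$$
G(a)=\sum_i\kappa_i|a_i|^p+\sum_{\rm edges}w_{ij}g(a_i,a_j),\qquad(\pi u)_i=\int_{O_i^h}u\,\Phi(\varphi_i^h)\,dx.
$$

\begin{lemma}\label{lem:R}
As $h\to0$, the following assertions hold:
\begin{enumerate}
\item There are odd continuous maps $\iota_h:\{\|a\|_p=1\}\to W_0^{1,p}(\Omega_h)\setminus\{0\}$ such that $\pi\iota_h(a)\to a$ and $R(\iota_h(a))\leqslant\Lambda+hG(a)+o(h)$, uniformly in $a$.
\item For every nonzero subspace $E\subset\R^6$,
$$
\inf\{R(u):u\neq0,\ \pi u\in E\}\geqslant\Lambda+h\min\{G(a):a\in E,\ \|a\|_p=1\}+o(h).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I(u)=\|\nabla u\|_p^p-\sum_i\lambda_i^h\int_{O_i^h}|u|^p\,dx$.

(i) Let $f_h=\sum\lambda_i^h\Phi(a_i\varphi_i^h)$, and let $\iota_h(a)=u_h$ be the minimizer for $\E_h(f_h)$. Here $u_h^0=\sum a_i\varphi_i^h$, and Young's inequality gives
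$$
I(u_h)\leqslant\E_h(f_h)+(p-1)\sum\lambda_i^h|a_i|^p=\E_h(f_h)-\E_h^0(f_h).
$$
It remains to apply Lemma~\ref{lem:layer}. The estimate is uniform because $a$ may vary along a convergent sequence.

(ii) Let $u_h$ be a minimizer with $\|u_h\|_p=1$. We may assume that $R(u_h)\leqslant\Lambda+Ch$. The function $-\Delta_pu_h-R(u_h)\Phi(u_h)$ is a linear combination of the $\Phi(\varphi_i^h)$, and testing with $\varphi_i^h$ shows that its coefficients are bounded. Hence $u_h$ is uniformly bounded, and \eqref{eq:comp} holds with $a\in E$. Let $f_h=\lambda_i^h\Phi(u_h)$ in $O_i^h$, and $m=(p-1)\sum\lambda_i^h\int_{O_i^h}|u_h|^p\,dx$. Then $I(u_h)\geqslant\E_h(f_h)+m$. On the other hand, $\E_h^0(f_h)+m\geqslant0$ by Young's inequality and the Friedrichs inequality in each room. Thus $I(u_h)\geqslant\E_h(f_h)-\E_h^0(f_h)$, and Lemma~\ref{lem:layer}~\ref{lay2} completes the proof.
\end{proof}

\subsection{Eigenfunctions}

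In this subsection, $h\to0$ along a sequence, and $u_h$ are eigenfunctions in $\Omega_h$ with $\|u_h\|_p=1$ and with eigenvalues $\lambda_h=\Lambda+h\mu+o(h)$. We pass to a subsequence satisfying \eqref{eq:comp}. Then Lemma~\ref{lem:layer} applies with $f_h=\lambda_h\Phi(u_h)$.

\begin{lemma}\label{lem:first}
For every $i$ such that $a_i\neq0$, we have
\begin{equation}\label{eq:sys}
(\kappa_i-\mu)a_i=(p-1)\sum_{j\sim i}w_{ij}c(a_i,a_j).
\end{equation}
\end{lemma}
\begin{proof}
Assume that $a_i>0$. All integrals in this paragraph are over $O_i^h$. By the $C^1$-convergence and Hopf's lemma, $u_h^0/\varphi_i^h\to a_i$ uniformly. Put $r_h=\lambda_h\Phi(u_h/u_h^0)-\lambda_i^h$. Test the equation for $u_h^0$ with $(\varphi_i^h)^p/(u_h^0)^{p-1}$ and with $u_h^0$. Picone's inequality \cite{AH} and the Friedrichs inequality give
\begin{equation}\label{eq:picone}
\int r_h(\varphi_i^h)^p\,dx\leqslant0\leqslant\int r_h(u_h^0)^p\,dx.
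\end{equation}
Considering separately the sets where $|v_h|\leqslant u_h^0/2$ and $|v_h|>u_h^0/2$, we find
$$
r_h(u_h^0)^p=(\lambda_h-\lambda_i^h)(u_h^0)^p+(p-1)f_hv_h+O(|v_h|^{\min(p,2)}).
$$
In particular, $r_h(u_h^0)^p=O(h)$. So the first integral in \eqref{eq:picone}, multiplied by $a_i^p$, differs from the second by $o(h)$. Both are therefore $o(h)$, which means that
\begin{equation}\label{eq:first1}
(\kappa_i-\mu)a_i^p=(p-1)\lim h^{-1}\int f_hv_h\,dx.
\end{equation}

To compute the limit, multiply $f_h$ by $t^{p-1}$ in the room $i$ only, where $|t-1|\leqslant1/2$. This multiplies $u_h^0$ by $t$ in that room. Let $\D_h^t$ be the corresponding functional \eqref{eq:D}, and $\Psi_h(t)=h^{-1}\min\D_h^t$. Differentiating $\E_h-\E_h^0$, we get
$$
\Psi_h'(1)=-p(p-1)h^{-1}\int_{O_i^h}f_hv_h\,dx.
$$
The first-order Taylor remainder of $t\mapsto D(t\xi;\eta)$ at $t=1$ is at most $C|t-1|^{\min(p,2)}D(\xi;\eta)$. Indeed, take $|\xi|=1$. For $|\eta|\leqslant1/4$, the second derivative in $t$ is $O(|\eta|^2)$. For $|\eta|\geqslant1/4$, use $D\geqslant|\eta|^p/C$ and the local H\"older continuity of $\Phi$. Furthermore, both terms of $\D_h(v_h)$ are $O(h)$, because $\D_h(v_h)\leqslant0$ and $|v_h|\leqslant Ch$. Since $\Psi_h(t)\leqslant h^{-1}\D_h^t(v_h)$, with equality at $t=1$, it follows that
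$$
\Psi_h(t)\leqslant\Psi_h(1)+\Psi_h'(1)(t-1)+C|t-1|^{\min(p,2)}.
$$
By Lemma~\ref{lem:layer}~\ref{lay2}, $\Psi_h(t)$ converges to $\sum_{j\sim i}w_{ij}g(ta_i,a_j)$ plus a constant. This limit is differentiable, so the last inequality forces $\Psi_h'(1)$ to converge to its derivative. By Lemma~\ref{lem:cell}~\ref{cell4}, that derivative is $-p(p-1)\Phi(a_i)\sum_{j\sim i}w_{ij}c(a_i,a_j)$. Together with \eqref{eq:first1}, this gives \eqref{eq:sys}.
\end{proof}

We make no claim about the rooms where $a_i=0$. The next lemma estimates the index when the primed rooms have comparatively small amplitudes.

\begin{lemma}\label{lem:second}
For every $\sigma>0$, there is $\delta_0=\delta_0(\sigma,p,N)>0$ with the following property. Suppose that $0<|a_j|\leqslant\delta_0|a_i|$ for every edge $i\sim j$ with $j$ primed. Then, for small $h$, $\ind(u_h)$ is not less than the number of negative eigenvalues of the form
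\begin{equation}\label{eq:graph}
\sum_{i\sim j,\ j\ \text{\rm primed}}w_{ij}\big(c_0a_i\Phi(a_j)+\sigma|a_i||a_j|^{p-1}\big)(t_i-t_j)^2,\qquad t\in\R^6.
\end{equation}
\end{lemma}
\begin{proof}
Write $u=u_h$. In Steps 1--3, we fix an edge $i\sim j$ with $j$ primed, and put $\Gamma=\Gamma_{ij}$. Dividing $u$ by $a_i$, we assume there that $a_i=1$ and $a_j=b$.

\smallskip
\emph{Step 1. A region without critical points.} Let $\eps\in(0,1)$, $M=\eps/|b|$, and $s=(b,1)$. If $|b|$ is small in terms of $\eps$, then
\begin{equation}\label{eq:flat}
|V_s-c_0|\leqslant\eps\quad\text{and}\quad|\nabla V_s|\leqslant|b|/4\qquad\text{for }y_N\geqslant M.
\end{equation}
Indeed, as $b\to0$, Lemma~\ref{lem:cell}~\ref{cell3} gives $V_s\to c_0$ uniformly for $y_N\geqslant M/2$. Rescale the $p$-harmonic function $(by_N+V_s)/\eps$ by the factor $M$ on balls of radius $M/2$. Up to an additive constant, it is uniformly close to $\pm y_N$. By the $C^{1,\alpha}$-estimate, it is also close in $C^1$, which proves \eqref{eq:flat}.

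Let $T=\{x\in O_j:\dist(x,\Gamma)<r_0\}$, where $r_0<1/8$ is so small that $\nabla\varphi_j\neq0$ in $\overline T$. These collars are disjoint for different edges. Set $d(x)=\dist(x,\Gamma)/h$. There is $L\geqslant2M$ such that $|\nabla u|$ lies between two positive constants in $T\cap\{d\geqslant L\}$ for small $h$. To see this, reflect $u$ oddly across the flat wall and rescale on balls of radius $Lh/2$. By Lemma~\ref{lem:layer}~\ref{lay1}, the rescaled function is within $C/L+o(1)$ of an affine function whose gradient is a value of $\nabla u_h^0$, and the $C^{1,\alpha}$-estimate applies again. Over good cells, the same bounds for $|\nabla u|$ hold for $M\leqslant d\leqslant2L$, by Lemma~\ref{lem:layer}~\ref{lay3} and \eqref{eq:flat}.

\smallskip
\emph{Step 2. A transition function.} Take a smooth $\omega=\omega(x')\in[0,1]$ which is supported in the union of the closed good cells, equals $1$ on all but $o(h^{1-N})$ cells, and satisfies $|\nabla\omega|\leqslant C/h$. Take a smooth nondecreasing $\chi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Finally, take $\psi\in C_0^\infty(\operatorname{int}\Gamma\times(-r_0,r_0))$, independent of $h$, whose restriction to $\Gamma$ is close to $\rho$ in $L^2(\Gamma)$. In $O_j^h$, define
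$$
\chi=\omega\,\chi_0(d/M)+(1-\omega)\chi_0(d/L),\qquad z=(1-\chi)u+\chi\,hc_0\psi.
$$
Then $z=u$ near the windows of $\Gamma$, and $z=0$ outside $T$. By Step 1, $|\nabla u|$ lies between positive constants on $S=T\cap\{\chi>0\}$.

\smallskip
\emph{Step 3. Its cost.} Consider
$$
q=\int_S\Big(\langle\mathbf A(\nabla u)\nabla z,\nabla(z-u)\rangle-(p-1)\lambda_h|u|^{p-2}z(z-u)\Big)dx.
$$
Since $\mathbf A(\xi)\xi=(p-1)\Phi(\xi)$, we have
\begin{equation}\label{eq:q}
q\leqslant\int_S\langle\mathbf A(\nabla u)\nabla z,\nabla z\rangle\,dx-(p-1)\int_S\big(\langle\Phi(\nabla u),\nabla z\rangle-\lambda_h\Phi(u)z\big)\,dx.
\end{equation}
We split $S$ into three parts.

Where $\chi=1$, we have $z=hc_0\psi$, and the first integral is $O(h^2)$. By bounded convergence and Green's formula for $b\varphi_j$, the second term of \eqref{eq:q} contributes
$$
(p-1)hc_0\Phi(b)\int_\Gamma\rho^{p-1}\psi\,dx'+o(h).
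$$

Next, consider the rest of $S$ over the cells where $\omega\equiv1$. There $M<d<2M$. By \eqref{eq:flat} and Lemma~\ref{lem:layer}~\ref{lay3},
$$
\tfrac12\rho|b|\leqslant|\nabla u|\leqslant2\rho|b|,\qquad|u-hc_0\psi|\leqslant h\big(3\eps\rho+c_0|\psi-\rho|+o(1)\big),
$$
while $|\nabla\chi|\leqslant C|b|/(\eps h)$. Hence $|\nabla z|\leqslant C|b|(\rho+|\psi-\rho|/\eps)+o(1)$. This layer has thickness $h\eps/|b|$. If $\psi$ is close enough to $\rho$, its contribution is therefore at most $C\eps h|b|^{p-1}w_{ij}+o(h)$, with $C=C(p,N)$.

The remaining part of $S$ has measure $o(h)$, and the integrands in \eqref{eq:q} are bounded on it.

Choose $\eps$ in terms of $\sigma$, then $\delta_0$, and then $\psi$. Restoring the factor $a_i$, and denoting $z,q$ by $z_{ij},q_{ij}$, we obtain for small $h$ that
\begin{equation}\label{eq:qij}
q_{ij}\leqslant(p-1)hw_{ij}\big(c_0a_i\Phi(a_j)+\sigma|a_i||a_j|^{p-1}\big).
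\end{equation}

\smallskip
\emph{Step 4. Variations.} For $t\in\R^6$, define $z^t\in W_0^{1,p}(\Omega_h)$ by
$$
z^t=t_iu\ \text{ in an unprimed room }i,\qquad z^t=t_ju+\sum_{i\sim j}(t_i-t_j)z_{ij}\ \text{ in a primed room }j.
$$
The expression $Q_{u,\lambda_h,0}(z^t)$ is a finite quadratic form in $t$. The vector $(1,\dots,1)$ is in its kernel, since it corresponds to $z^t=u$, and $u$ solves the linearized equation. Its off-diagonal entries are $-q_{ij}$ for neighbors, and zero otherwise. Hence
$$
Q_{u,\lambda_h,0}(z^t)=\sum_{\rm edges}q_{ij}(t_i-t_j)^2,
$$
and, by \eqref{eq:qij}, this is at most $(p-1)h$ times \eqref{eq:graph}.

It remains to pass to admissible functions. By construction, $z^t=\psi^tu+\zeta^t$, where $\psi^t\in C^1(\Omega_h)$ has a bounded gradient and $\zeta^t\in C_0^1(\Omega_h)$. Both $\nabla\psi^t$ and $\zeta^t$ are supported where $|\nabla u|$ is bounded away from zero. Take $T_n\in C^1(\R)$ vanishing near $0$, with $0\leqslant T_n'\leqslant1$ and $T_n'\to1$ on $\R\setminus\{0\}$. The Wiener criterion \cite{GZ} shows that $u$ vanishes continuously on $\partial\Omega_h$. So there is $\chi_n\in C_0^\infty(\Omega_h)$ equal to $1$ near $\{u\in\operatorname{supp}T_n\}$. The functions
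$$
Z_n^t(x,v)=\chi_n(x)\psi^t(x)T_n(v)+\zeta^t(x)
$$
are admissible and linear in $t$. By dominated convergence, $Q_{u,\lambda_h,0}(Z_n^t(\cdot,u))\to Q_{u,\lambda_h,0}(z^t)$. This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In view of Lemma~\ref{lem:first}, we call a point \emph{face-critical} for a $C^1$-function on $\R^n$ if the partial derivative with respect to each \emph{nonzero} coordinate of this point vanishes. A limit of face-critical points is face-critical.

\subsection{A model in six variables}

Let $r=\max(p,p')$. The inequality $r>2$ is where the construction uses $p\neq2$. For $A>1$ and $\theta>0$, consider
$$
e(\xi,\zeta)=\frac Ar|\xi|^r+\frac1{r'}|\zeta|^{r'}-\xi\zeta+\theta\xi-\zeta,\qquad
\bar e(\xi)=\min_\zeta e(\xi,\zeta)=\frac Ar|\xi|^r-\frac1r|1+\xi|^r+\theta\xi.
$$
The minimum is attained at $\zeta(\xi)=|1+\xi|^{r-2}(1+\xi)$. The second derivative
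$$
\bar e''(\xi)=(r-1)\big(A|\xi|^{r-2}-|1+\xi|^{r-2}\big)
$$
is negative in a bounded interval around $0$ and positive outside its closure. Also, $\bar e'(0)=\theta-1$. Hence, for $\theta$ close to $1$, the function $\bar e$ has exactly three critical points: two minima $\xi_-<0<\xi_+$ and a nondegenerate maximum $\xi_*$ between them. If $\theta\neq1$, then $\xi_*\neq0$ and $e_*:=\bar e(\xi_*)>\bar e(0)$. Moreover, $\zeta_*:=\zeta(\xi_*)\neq0$.

The face-critical values of $e$ belong to the two lists
$$
e_*,\quad\bar e(\xi_-),\quad\bar e(\xi_+),\quad\bar e(0)=-\frac1r
\qquad\text{and}\qquad
-\frac{\theta^{r'}A^{1-r'}}{r'},\quad0.
$$
For $\theta=1$, we have $e_*=-1/r$, and $\min\bar e\to-1/r$ as $A\to\infty$. Fix $A$ large, and then $\theta\neq1$ close to $1$, so that the first list lies in $(-\frac4{3r},-\frac5{6r})$ and the second in $(-\frac1{3r},0]$. As $e_*$ is strictly the largest number in the first list, a sum of two listed values equals $2e_*$ only if both of them are $e_*$. Put $\mu_*=2pe_*$, and fix $\eta>0$ such that
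\begin{equation}\label{eq:gap}
|p(e_1+e_2)-\mu_*|>\eta\quad\text{for all listed values }e_1,e_2\text{ with }(e_1,e_2)\neq(e_*,e_*).
\end{equation}

Let $x=(x_0,x_1,x_2)$, $y=(y_0,y_1,y_2)$, and $\tau_j=\Phi(y_j)$. Define
\begin{equation}\label{eq:H}
H_\mu=\sum_i\alpha_i|x_i|^p+(p-1)\sum_j\beta_j|\tau_j|^{p'}-p\sum_{i,j}W_{ij}x_i\tau_j-\mu|x_0|^p.
\end{equation}
Here, for a large number $K$ and for $k=1,2$, we take
$$
\alpha_0=\beta_0=-K,\qquad W_{00}=K,\qquad W_{kk}=1,\qquad W_{12}=W_{21}=0,
$$
$$
(\alpha_k,\beta_k,W_{k0},W_{0k})=\begin{cases}(A,1,\theta,1)&\text{if }p>2,\\(1,A,1,\theta)&\text{if }p<2.\end{cases}
$$
Thus $W_{ij}>0$ exactly when $i\sim j'$. The function $H_\mu$ is even and $p$-homogeneous in $(x,y)$. Derivatives and face-criticality refer to the variables $(x,\tau)$, while linear subspaces refer to $(x,y)$.

Set $(\xi_k,\zeta_k)=(x_k,\tau_k)$ if $p>2$, and $(\xi_k,\zeta_k)=(-\tau_k,-x_k)$ if $p<2$. In both cases, for $x_0=1$,
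\begin{equation}\label{eq:chart}
H_\mu=-K\mathcal Y(\tau_0)-pW_{10}(\tau_0+1)(x_1+x_2)+p\,e(\xi_1,\zeta_1)+p\,e(\xi_2,\zeta_2)-\mu,
\end{equation}
where $\mathcal Y(\tau_0)=1+(p-1)|\tau_0|^{p'}+p\tau_0$. This function is strictly convex, and it has a nondegenerate minimum $\mathcal Y(-1)=0$. We need four sets:
\begin{itemize}
\item the subspace $E_2=\{x_0=y_0=0\}$;
\item the subspace $E_3$ spanned by the points with $x_0=1$, $y_0=-1$, $\xi_1=\xi_2=\xi_*$;
\item the plane $\Pi$ spanned by the points with $x_0=1$, $(\xi_k,\zeta_k)=(\xi_-,\zeta(\xi_-))$, $k=1,2$;
\item the three-dimensional cell $\K=\{x_0=1,\ -2\leqslant\tau_0\leqslant0,\ \xi_-\leqslant\xi_k\leqslant\xi_+,\ \zeta_k=\zeta(\xi_k)\}$.
\end{itemize}
Note that $E_3\cap\{x_0=0\}\subset E_2$. The subspace $E_3$ is the kernel of a linear map $l:\R^6\to\R^3$ whose components, on $\K$, are strictly monotone functions of $\tau_0$, $\xi_1$, $\xi_2$, respectively. They vanish together at an interior point, so $\deg(l,\K,0)=\pm1$.

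\begin{lemma}\label{lem:model}
For large $K$, the following assertions hold:
\begin{enumerate}
\item\label{mod1} $H_{\mu_*+\eta}>0$ on $E_2\setminus\{0\}$, and $H_{\mu_*-\eta}>0$ on $E_3\setminus\{0\}$.
\item\label{mod2} $H_{\mu_*-\eta}<0$ on $\Pi\setminus\{0\}$ and on $\partial\K$, and $H_{\mu_*+\eta}<0$ on $\K$.
\item\label{mod3} If $|\mu-\mu_*|\leqslant\eta$, then any nonzero face-critical point of $H_\mu$ has six nonzero coordinates, and the form $\sum W_{ij}x_i\tau_j(t_i-t_{j'})^2$ has at least three negative eigenvalues.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A>1$, Young's inequality gives, for $k=1,2$,
\begin{equation}\label{eq:pos}
P_k:=\alpha_k|x_k|^p+(p-1)\beta_k|\tau_k|^{p'}-px_k\tau_k\geqslant C^{-1}(|x_k|^p+|y_k|^p).
\end{equation}
This proves the claim on $E_2$. On $E_3\cap\{x_0=1\}$, we have $H_\mu\geqslant\mu_*-\mu$ by \eqref{eq:chart}, and \ref{mod1} follows.

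For any $C>0$, $\sup_{\tau_0}\big(C|\tau_0+1|-K\mathcal Y(\tau_0)\big)\to0$ as $K\to\infty$. Also, $\bar e\leqslant e_*$ on $[\xi_-,\xi_+]$, and $p(e_*-\bar e(\xi_\pm))>\eta$ by \eqref{eq:gap}. Thus \eqref{eq:chart} gives \ref{mod2} at the points with $x_0=1$. On $\Pi\cap\{x_0=0\}$, we have $H_\mu=-K(p-1)|y_0|^p$.

To prove \ref{mod3}, consider any sequence of such points with $K\to\infty$. From $x_k\partial_{x_k}H_\mu+(p-1)\tau_k\partial_{\tau_k}H_\mu=0$, we get
$$
P_k=W_{k0}x_k\tau_0+(p-1)W_{0k}x_0\tau_k.
$$
By \eqref{eq:pos}, $|x_k|+|y_k|\leqslant C(|x_0|+|y_0|)$, and we can normalize $\max(|x_0|,|y_0|)=1$. If $x_0\neq0$, then $\partial_{x_0}H_\mu=0$ gives $\Phi(x_0)+\Phi(y_0)=O(1/K)$. If $y_0\neq0$, then $\partial_{\tau_0}H_\mu=0$ gives $x_0+y_0=O(1/K)$. In either case, both $x_0$ and $y_0$ are nonzero for large $K$. Rescaling to $x_0=1$, we have $\tau_0=-1+O(1/K)$.

By Euler's identity, $H_\mu=0$ at a face-critical point. So \eqref{eq:chart} yields
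$$
\mu=p\,e(\xi_1,\zeta_1)+p\,e(\xi_2,\zeta_2)+O(1/K).
$$
Limit points of $(\xi_k,\zeta_k)$ are face-critical for $e$. By \eqref{eq:gap}, both pairs converge to $(\xi_*,\zeta_*)$. Hence all coordinates are nonzero for large $K$, and the point is critical.

The Hessian of $e$ at $(\xi_*,\zeta_*)$ has a negative direction. Take this direction in each of the two pairs, together with the direction of $\tau_0$. On their span, the Hessian of \eqref{eq:chart} is negative definite for large $K$, because its $\tau_0\tau_0$-entry is at most $-K/C$ and the mixed entries are bounded. Finally, the equations $\nabla H_\mu=0$ show that the Hessian of $H_\mu$ in the direction $\dot x_i=t_ix_i$, $\dot\tau_j=(p-1)t_{j'}\tau_j$ equals $p(p-1)\sum W_{ij}x_i\tau_j(t_i-t_{j'})^2$.
\end{proof}

\subsection{Choice of the rooms and windows}

Fix $K$ as in Lemma~\ref{lem:model}. For small $\delta>0$, set $d_0=1$ and $d_1=d_2=\delta$. For $i,j\in\{0,1,2\}$, identify $a\in\R^6$ with $(x,y)$ by
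$$
a_i=d_ix_i,\qquad a_{j'}=\delta^2y_j,
$$
and choose
$$
w_{ij'}=\frac{W_{ij}}{c_0d_i\delta^{2p-2}},\qquad
\kappa_i=\frac{\alpha_i}{d_i^p}-g(1,0)\sum_jw_{ij'},\qquad
\kappa_{j'}=\frac{(p-1)\beta_j}{\delta^{2p}}.
$$
The size of $w_{ij'}$ will be adjusted below. By \eqref{eq:exp} and homogeneity, for every $\eps>0$,
$$
\big|g(a,b)-g(1,0)|a|^p+pc_0a\Phi(b)\big|\leqslant\eps|a||b|^{p-1}+C_\eps|b|^p,\qquad a,b\in\R.
$$
Since $\delta^2/d_i\to0$, it follows that
\begin{equation}\label{eq:GH}
G(a)-\mu\|a\|_p^p\to H_\mu\quad\text{as }\delta\to0,\ \text{locally uniformly in }(x,y).
\end{equation}

Let us also pass to the limit in \eqref{eq:sys}. Suppose that $\delta\to0$, that $\mu$ converges, and that $(x,y)$ are unit vectors which converge and satisfy \eqref{eq:sys} at each nonzero coordinate. If the limit of $y_j$ is nonzero, then the equation for the room $j'$ reads
$$
\beta_jy_j+o(1)=\sum_i\frac{W_{ij}}{c_0}\,c\Big(\frac{\delta^2y_j}{d_i},x_i\Big)=\sum_iW_{ij}x_i+o(1).
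$$
If the limit of $x_i$ is nonzero, we apply the second formula in \eqref{eq:exp} with $b=\delta^2y_j/(d_ix_i)\to0$. The terms with $g(1,0)$ cancel, and the equation for the room $i$ becomes
$$
(\alpha_i-\mu d_i^p)\Phi(x_i)=\sum_jW_{ij}\tau_j+o(1).
$$
Thus the limit is a face-critical point of $H_\mu$. Observe also that
$$
w_{ij'}c_0a_i\Phi(a_{j'})=W_{ij}x_i\tau_j.
$$

The face-critical unit vectors with $|\mu-\mu_*|\leqslant\eta$ form a compact set. Therefore, by Lemma~\ref{lem:model}~\ref{mod3}, there is $\sigma>0$ such that the following holds for all small $\delta$. If $|\mu-\mu_*|\leqslant\eta$ and $a\neq0$ satisfies \eqref{eq:sys} at each nonzero coordinate, then $0<|a_{j'}|\leqslant\delta_0(\sigma,p,N)|a_i|$ on every edge, and the form \eqref{eq:graph} has at least three negative eigenvalues.

Fix such a $\delta$, so small that the inequalities of Lemma~\ref{lem:model}~\ref{mod1}, \ref{mod2} also hold with $G(a)-\mu\|a\|_p^p$ in place of $H_\mu$. This is possible by \eqref{eq:GH}. All these properties are preserved if $\kappa_i$, $w_{ij}$, and $\mu$ are multiplied by the same number $\vartheta>0$. We choose $\vartheta$ so that the numbers $\vartheta w_{ij}$ are small enough for Section~\ref{sec:rooms}, and build $\Omega_h$ from $\vartheta\kappa_i$ and $\vartheta w_{ij}$. Put
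$$
\lambda_\pm=\Lambda+h\vartheta(\mu_*\pm\eta),\qquad J=[\lambda_-,\lambda_+].
$$
For a sufficiently small $h$, which we now fix, $\Omega_h$ has the following properties:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{pa} $\inf\{R(u):\pi u\in E_2\}>\lambda_+$ and $\inf\{R(u):\pi u\in E_3\}>\lambda_-$.
\item\label{pb} There is an odd continuous map $\gamma$ from $S^1$ to the nonzero functions with $R\circ\gamma<\lambda_-$.
\item\label{pc} There is a continuous map $\gamma_0$ from $\K$ to the nonzero functions such that $R\circ\gamma_0<\lambda_+$ on $\K$, $R\circ\gamma_0<\lambda_-$ on $\partial\K$, $(\pi\gamma_0)_0>0$, and $\deg(l\pi\gamma_0,\K,0)\neq0$.
\item\label{pd} Every eigenfunction with eigenvalue in $J$ has index at least $3$.
\end{enumerate}
Indeed, \ref{pa}--\ref{pc} follow from Lemma~\ref{lem:R}, where the two maps are $a\mapsto\iota_h(a/\|a\|_p)$ on the unit circle of $\Pi$ and on $\K$. If \ref{pd} failed along a sequence $h\to0$, then Lemmas~\ref{lem:first} and~\ref{lem:second} would contradict the choice of $\delta$.

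\subsection{Smoothing and conclusion}

Exhaust $\Omega_h$ by an increasing sequence of smooth domains $\Omega^n\Subset\Omega_h$. The property \ref{pa} is inherited by subdomains. The properties \ref{pb} and \ref{pc} hold in $\Omega^n$ for large $n$, since both maps can be uniformly approximated by maps into a finite-dimensional subspace of $C_0^\infty(\Omega_h)$, with $\gamma$ kept odd. So does \ref{pd}. Otherwise, normalized eigenfunctions in $\Omega^n$ with eigenvalues in $J$ and index at most $2$ would have a subsequence converging, in $L^p$ and in $C^1_{\rm loc}(\Omega_h)$, to an eigenfunction in $\Omega_h$. This contradicts \ref{pd} and Lemma~\ref{lem:lsc}. Let $\Omega=\Omega^n$ for a large $n$.

The assumptions of Theorem~\ref{thm:crit} hold in $\Omega$ with $k=2$ and $\ell(u)=((\pi u)_0,(\pi u)_{0'})$. It remains to show that $J$ contains an eigenvalue.

Suppose that it does not. We normalize $\gamma_0$ in $L^p(\Omega)$. The functional $R$ satisfies the Palais--Smale condition on the unit sphere of $L^p(\Omega)$ in $\W$. By the deformation lemma (see, e.g., \cite{Gh}), there is a homotopy $\gamma_t$, $t\in[0,1]$, along which $R$ does not increase and such that $R\circ\gamma_1\leqslant\lambda_-$. Consider
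$$
\deg\big(l\pi\gamma_t,\ \{(\pi\gamma_t)_0>0\}\cap\operatorname{int}\K,\ 0\big).
$$
At a zero of $l\pi\gamma_t$, we have $\pi\gamma_t\in E_3$, so that $R(\gamma_t)>\lambda_-$ by \ref{pa}. Hence there are no zeros on $\partial\K$, and none at all for $t=1$. At a zero with $(\pi\gamma_t)_0=0$, we would have $\pi\gamma_t\in E_2$ and $R(\gamma_t)>\lambda_+$, which is also impossible. Thus the degree is independent of $t$ and vanishes at $t=1$. This contradicts \ref{pc} and completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Appendix. Proof of Lemma \ref{lem:cell}}\label{sec:app}

\ref{cell1}, \ref{cell2} Let $\C_\infty(s;v)<\infty$. The integral of $D(\nabla U_s;\nabla v)$ over the slab $Y\times(M,M+1)$ tends to zero as $M\to\infty$, and hence so does the $L^p$-norm of $\nabla v$ there. By the Poincar\'e inequality, we can interpolate in this slab between $v$ and its mean value $m$ at a cost $o(1)$. We then let the function go linearly from $m$ to $0$ over a length $T$. This costs $T\,D(ae_N;-me_N/T)$, which tends to zero as $T\to\infty$. The same applies for $y_N<0$. Thus functions with bounded support give the same infimum. In particular, $g$ is upper semicontinuous.

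For finite $L$, the functional $\C_L$ is coercive and strictly convex, so it has a unique minimizer. Moreover, $\C_L(s;v)$ is nondecreasing in $L$. Let $s_n\to s$, $L_n\to\infty$, and $\limsup\C_{L_n}(s_n;v_n)\leqslant g(s)$. Then $\{v_n\}$ is bounded in each $W^{1,p}(Y_M)$, and any weak limit $v$ satisfies
$$
\C_M(s;v)\leqslant\liminf\C_{L_n}(s_n;v_n)\leqslant g(s)
$$
along the corresponding subsequence. Letting $M\to\infty$, we see that $v$ minimizes $\C_\infty(s;\cdot)$ and that $\C_{L_n}(s_n;v_n)\to g(s)$. The minimizer is unique by strict convexity. The minimizers of $\C_{L_n}(s_n;\cdot)$ form such a sequence, because $g_{L_n}(s_n)\leqslant g(s_n)$. This proves \ref{cell1} and \ref{cell2}. The argument also allows $L_n=\infty$.

\ref{cell3} Let $v$ minimize $\C_L(s;\cdot)$, where $L\leqslant\infty$. After the even reflections, $U_s+v$ is $p$-harmonic for $0<|y_N|<L$. For $0<M<L$, the values of $v$ in $Y\times(M,L)$ lie between its minimum and maximum on $\{y_N=M\}$. Indeed, truncating $v$ at these levels in $Y\times(M,L)$ does not increase $\C_L$, and the minimizer is unique.

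In particular, the ranges of $V_s$ on $\{y_N=M\}$ are nested intervals. Their lengths tend to zero, by the decay of $\nabla V_s$ in $L^p$ on slabs and the interior H\"older estimate. Let $c(a,b)$ be their common point. If $s_n\to s$ and $L_n\to\infty$, then the minimizers $v_n$ converge to $V_s$ uniformly on each $\{y_N=M\}$, by \ref{cell2} and the same estimate. Therefore
\begin{equation}\label{eq:offset}
\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{M\leqslant y_N<L_n}|v_n-c(a,b)|=0.
\end{equation}
With $L_n=\infty$, this gives the limit in \ref{cell3} and the continuity of $c$. Oddness and homogeneity follow from uniqueness. By reflection in $y_N$, the limit as $y_N\to-\infty$ is $c(b,a)$.

Let $s=(0,1)$. Replacing $V_s$ by its positive part does not increase $\C_\infty$, so $V_s\geqslant0$. Since $D(\xi;\eta)=o(|\eta|)$ as $\eta\to0$, we have $g(s)<0$, and hence the trace of $V_s$ on $B$ is nontrivial. For $y_N>0$, the function $V_s$ is $p$-harmonic, and so it is positive by the strong maximum principle. Thus $c_0\geqslant\min_{y_N=1}V_s>0$.

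\ref{cell4} Let $L<\infty$, $\sigma_+=\Phi(a)$, $\sigma_-=\Phi(b)$, and let a bar denote the mean over $Y$. For $u=U_s+v$, integration of the linear part of $D$ gives
$$
\C_L(s;v)=\int_{Y_L}|\nabla u|^p\,dy-p\sigma_+\bar u(L)-p\sigma_-\bar u(-L)+(p-1)L\big(|\sigma_+|^{p'}+|\sigma_-|^{p'}\big).
$$
The function $u$ ranges over a space independent of $s$, and the minimizer is unique and depends continuously on $s$. Hence $g_L$ is a $C^1$-function of $(\sigma_+,\sigma_-)$. Its derivatives are
$$
-p\big(\bar u(L)-La\big)=-p\bar v(L)\qquad\text{and}\qquad-p\big(\bar u(-L)-Lb\big)=-p\bar v(-L).
$$
By \eqref{eq:offset}, they converge locally uniformly to $-pc(a,b)$ and $-pc(b,a)$ as $L\to\infty$. Since $g_L\to g$, the assertion follows. \qed

\end{document}
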